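\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Lam}{\Lambda}
\newcommand{\Lb}{\boldsymbol{\Lambda}}
\newcommand{\Gb}{\boldsymbol{\Gamma}}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Pk}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Meyer property]{A short proof of the Meyer property for diffractive substitution Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


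\subjclass[2020]{Primary 52C23, Secondary 37B52}
\keywords{Meyer set, Bragg peak, substitution Delone set, self-affine tiling}

\begin{abstract}
Lee and Solomyak proved that a representable primitive substitution Delone set of finite local complexity is a Meyer set as soon as its Bragg peaks are relatively dense. We give a short, self-contained proof which uses neither ergodic theory nor algebraic number theory. Combined with a classical argument of Pisot, it also shows that finite local complexity need not be assumed.
\end{abstract}

\maketitle

\section{Introduction}

The atoms of a quasicrystal are commonly modeled by a {\em Delone set}, a uniformly discrete and relatively dense set $\Lam\subset\R^d$. Order in such a set can be described geometrically, through its differences. One says that $\Lam$ has {\em finite local complexity} (FLC) when $\Lam-\Lam$ has finitely many points in each ball, and that $\Lam$ is a {\em Meyer set} when $\Lam-\Lam$ is uniformly discrete; see \cite{Meyer,Lag99}. Order can also be described spectrally, through the diffraction measure of Hof \cite{Hof}. The atoms of this measure are the {\em Bragg peaks}, and $\Lam$ is {\em pure point diffractive} when they carry all of its mass.

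Lagarias asked whether spectral order forces the Meyer property. For general repetitive sets with FLC \cite[Problem 4.10]{Lag00} it does not, as Kellendonk and Sadun showed \cite{KS}. For sets generated by a primitive substitution \cite[Problem 4.11]{Lag00} it does, by a theorem of Lee and Solomyak \cite{LS08}. They later replaced FLC by the assumption that the eigenvalues of the expansion map $Q$ are algebraic integers \cite[Prop.\,6.6]{LS19}.

The proof in \cite{LS08} passes from Bragg peaks to eigenvalues of a uniquely ergodic tiling dynamical system, and applies the eigenvalue criterion of \cite{Sol97}. It then puts $Q$ in Jordan form and invokes K\"ornyei's generalization \cite{Korn} of Pisot's theorem. Finally, it bounds differences of points from below by multiplying Galois conjugates, in the manner of Garsia \cite{Gar}. Our purpose is to give a proof that needs none of these tools.

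Here is the argument, with $\|x\|$ denoting the distance from $x\in\R$ to $\Z$. Up to finitely many translations, the points of $\Lam$ are sums $\sum Q^nv_n$ with digits $v_n$ in a finite set of translation vectors between tiles. Let $v$ be a digit and $\alpha$ a Bragg peak. The sets $\Lam$ and $\Lam-Q^nv$ agree on a fixed proportion of space. Unless $\ip{Q^nv}{\alpha}$ is close to an integer, this causes cancellation in exponential sums over $\Lam$ at frequency $\alpha$. Since the peak survives all these cancellations, $\|\ip{Q^nv}{\alpha}\|$ tends to zero, and a linear recurrence makes the decay exponential. Hence $\|\ip{Q^ny}{\alpha}\|$ is small for large $n$, uniformly over all digit sums $y$. Given $d$ independent peaks, this keeps $Q^ny$ out of a fixed annulus around the origin. But the orbit of a very short nonzero vector must visit that annulus at a late time, so nonzero digit sums cannot be very short.

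Several of these steps have precedents. The digit expansion (Lemma~\ref{lem-digits}) is a variant of \cite[Th.\,1.5]{Prag} and \cite[Lem.\,4.5]{LS08}. Agreement on a fixed proportion of space is the idea behind Solomyak's criterion \cite[Th.\,4.3]{Sol97}, which extends work of Host \cite{Host}. The square summability in Lemma~\ref{lem-square} has a counterpart for eigenvalues of linearly recurrent systems \cite{CDHM}, and products of cosines were used in a similar way by Salem (see \cite[\S2]{BM} for a recent account). The exponential decay and its uniformity over digit sums appear in \cite[Lem.\,4.2, Cor.\,4.4]{Sol07}, where they give continuity of eigenfunctions. Detecting discreteness by almost trivial characters is Meyer's idea \cite{Meyer}. We have not found elsewhere the direct averaging argument of Lemma~\ref{lem-square}, which replaces the ergodic theory, or the observation that the familiar annulus argument for expanding maps replaces the number theory (Lemma~\ref{lem-discrete}). All the steps, old and new, are proved below.

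We obtain the theorem of Lee and Solomyak in the following form.

\begin{theorem}\label{th-main}
Let $\Lam\subset\R^d$ be a representable primitive substitution Delone set with FLC. Suppose that its Bragg peaks span $\R^d$, as they do when they are relatively dense. Then $\Lam$ is a Meyer set.
\end{theorem}

The answer to Lagarias's question follows.

\begin{cor}\label{cor-main}
Every pure point diffractive, representable, primitive substitution Delone set with FLC is a Meyer set.
\end{cor}

Both are proved in Section~\ref{sec-proof}. Section~\ref{sec-more} is a supplement. It recovers the versions in \cite{LS08} that are stated for the dynamical spectrum, and it removes FLC with no algebraic assumption on $Q$.

\section{Preliminaries}

We write $B_r$ for the closed ball of radius $r$ about the origin. A linear map $Q$ of $\R^d$ is {\em expansive} if all its eigenvalues have modulus greater than one. Then $Q^{-n}\to0$, so for each $r>0$ any bounded set lies in $Q^nB_r$ for all large $n$.

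\subsection{Substitution Delone sets and their tilings}

The terminology follows \cite{LW,LMS,LS08}.

\begin{defi}
Let $\Lam_1,\dots,\Lam_m$ and their union $\Lam$ be Delone sets in $\R^d$. Suppose that for an expansive map $Q$ and finite sets $\Dk_{ij}\subset\R^d$ we have disjoint unions
\begin{equation}\label{eq-sub}
\Lam_i=\bigcup_{j=1}^m(Q\Lam_j+\Dk_{ij}),\qquad i\le m.
\end{equation}
Then $\Lb=(\Lam_i)_{i\le m}$ is a {\em substitution Delone multiset} and $\Lam$ is a {\em substitution Delone set}. They are {\em primitive} if some power of the matrix $(\#\Dk_{ij})$ is positive. They are {\em representable} if there are nonempty compact sets $A_i$, each the closure of its interior, such that
\begin{equation}\label{eq-adj}
QA_j=\bigcup_{i=1}^m(\Dk_{ij}+A_i),\qquad j\le m,
\end{equation}
and such that the sets $x+A_i$, for $x\in\Lam_i$ and $i\le m$, cover $\R^d$ with disjoint interiors.
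\end{defi}

Throughout the paper, $\Lb$ is primitive and representable. We do not require it to be repetitive, and the sets $\Lam_i$ may intersect.

A {\em tile} of {\em color} $i$ is a pair $T=(x,i)$ with $x\in\Lam_i$, and its support is $\supp T=x+A_i$. The {\em children} of $(x,j)$ are the tiles $(Qx+a,i)$ with $a\in\Dk_{ij}$, $i\le m$. Its descendants of generation $n$ are therefore the tiles
\[
(Q^nx+a,i),\qquad a\in\Dk^{(n)}_{ij},\ i\le m,
\]
where the finite sets $\Dk^{(n)}_{ij}$ do not depend on $x$. By \eqref{eq-adj}, the union of their supports is $Q^n(x+A_j)$. Every tile has a parent, by \eqref{eq-sub}, and the sets $Q^n\supp T$ have disjoint interiors. Hence the parent is unique, and
\begin{equation}\label{eq-desc}
T'\text{ is a descendant of $T$ of generation $n$}\iff\supp T'\subset Q^n\supp T.
\end{equation}
We may replace $Q,\Dk_{ij}$ by $Q^k,\Dk^{(k)}_{ij}$ without changing $\Lb$ or the tiles. We call this {\em passing to a power}.

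\subsection{Diffraction and twisted averages}

For a discrete set $\Gamma$ put $\delta_\Gamma=\sum_{x\in\Gamma}\delta_x$. For $u\in C_c(\R^d)$ put $\tilde u(t)=\overline{u(-t)}$ and $\hat u(\xi)=\int u(t)e^{-2\pi i\ip{t}{\xi}}\,dt$. Let $(F_n)$ be a {\em van Hove sequence}: the $F_n$ are bounded measurable sets, and $\Vol(\partial F_n+B_r)/\Vol(F_n)\to0$ for every $r>0$. An {\em autocorrelation} of a Delone set $\Gamma$ is a vague limit
\begin{equation}\label{eq-auto}
\gamma=\lim_{n\to\infty}\frac1{\Vol(F_n)}\sum_{x,y\in\Gamma\cap F_n}\delta_{x-y}.
\end{equation}
Such limits always exist along subsequences, and we fix any van Hove sequence along which they exist for $\Lam,\Lam_1,\dots,\Lam_m$. The {\em diffraction measure} is the Fourier transform $\hat\gamma$, that is, the positive measure with
\begin{equation}\label{eq-diff}
(\gamma*u*\tilde u)(t)=\int|\hat u(\xi)|^2e^{2\pi i\ip{t}{\xi}}\,d\hat\gamma(\xi),\qquad u\in C_c(\R^d);
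\end{equation}
see \cite[\S4]{BF} and \cite{Hof}. A {\em Bragg peak} of $\Gamma$ is a point $\alpha$ with $\hat\gamma(\{\alpha\})>0$.

We need only one property of Bragg peaks, which we now name. Call a bounded continuous function $g:\R^d\to\C$ {\em local} if there is $R>0$ such that
\begin{equation}\label{eq-local}
(\Lam_i-t)\cap B_R=(\Lam_i-t')\cap B_R\ \text{ for all }i\quad\Longrightarrow\quad g(t)=g(t').
\end{equation}
This is pattern equivariance in the sense of Kellendonk \cite{Kel}. Examples are $\delta_\Lam*f$ and $\delta_{\Lam_j}*f$ with $f\in C_c(\R^d)$. Given $\alpha\in\R^d$ and a compactly supported probability measure $\phi$, define the {\em twisted average}
\[
g_\phi(t)=\int g(t+s)\,e^{-2\pi i\ip{s}{\alpha}}\,d\phi(s).
\]
Note that $\|g_\phi\|_\infty\le\|g\|_\infty$ and $(g_\phi)_\psi=g_{\phi*\psi}$.

\begin{defi}
A vector $\alpha$ is {\em resonant} if there is a local function $g$ with $\inf_\phi\|g_\phi\|_\infty>0$, where $\phi$ runs over all compactly supported probability measures.
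\end{defi}

Lemma~\ref{lem-bragg} will show that Bragg peaks are resonant.

\section{Expansions in powers of $Q$}

The two lemmas of this section concern an arbitrary expansive map $Q$. The first is classical; compare \cite[Lem.\,4.2]{Sol07}.

\begin{lemma}\label{lem-rec}
Suppose that $v,Qv,Q^2v,\dots$ are linearly dependent over $\Z$ and that $\|\ip{Q^nv}{\alpha}\|\to0$. Then $\sum_n\|\ip{Q^nv}{\alpha}\|<\infty$.
\end{lemma}

\begin{proof}
Take a relation $\sum_{j=0}^sp_jQ^jv=0$ with $p_j\in\Z$, $s\ge1$ and $p_s\ne0$. Write $\ip{Q^nv}{\alpha}=a_n+\e_n$ with $a_n\in\Z$ and $\e_n\to0$. The numbers $\sum_jp_j\e_{n+j}=-\sum_jp_ja_{n+j}$ are integers tending to zero, so they vanish for large $n$.

It remains to recall that a sequence which tends to zero and eventually satisfies a linear recurrence decays exponentially. Indeed, the vectors $z_n=(\e_n,\dots,\e_{n+s-1})$ satisfy $z_{n+1}=Lz_n$ for $n\ge n_0$, with a fixed matrix $L$. Their span is $L$-invariant, and on it $L^n\to0$ pointwise, hence in norm. So some power of $L$ is a strict contraction there.
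\end{proof}

For a finite set $V\subset\R^d$ with $0\in V=-V$, put
\[
\Sigma(V)=\Bigl\{\sum_{n=0}^NQ^nv_n:\ N\ge0,\ v_n\in V\Bigr\}.
\]
Then $\Sigma(V)-\Sigma(V)\subset\Sigma(V+V)$.

\begin{lemma}\label{lem-discrete}
Suppose that $\R^d$ has a basis $\alpha_1,\dots,\alpha_d$ such that
\begin{equation}\label{eq-sum}
\sum_{n\ge0}\|\ip{Q^nv}{\alpha_l}\|<\infty\qquad\text{for all }v\in V,\ l\le d.
\end{equation}
Then $E+\Sigma(V)$ is uniformly discrete for every finite set $E\subset\R^d$.
\end{lemma}

\begin{proof}
We first show that $0$ is isolated in $\Sigma(V)$. Use the norm $|y|_*=\max_l|\ip{y}{\alpha_l}|$, and let $K$ be the corresponding operator norm of $Q$. Choose $k$ with
\[
\sum_{n\ge k}\ \max_{v\in V,\ l\le d}\|\ip{Q^nv}{\alpha_l}\|\le\frac1{2K}.
\]
Let $y\in\Sigma(V)$ and $n\ge k$. The triangle inequality gives $\|\ip{Q^ny}{\alpha_l}\|\le1/(2K)$ for every $l$. Since $\|x\|=|x|$ when $|x|\le1/2$, we have
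\[
|Q^ny|_*\le\frac12\quad\Longrightarrow\quad|Q^ny|_*\le\frac1{2K}\quad\Longrightarrow\quad|Q^{n+1}y|_*\le\frac12.
\]
If $|y|_*\le1/(2K^k)$, then $|Q^ky|_*\le1/2$, so by induction the orbit $(Q^ny)$ is bounded. As $Q$ is expansive, $y=0$.

Condition \eqref{eq-sum} passes from $V$ to $V'=V+V$ and to $V'+V'$. So $0$ is isolated in $\Sigma(V'+V')$, and therefore $\Sigma(V')$ is uniformly discrete. It follows that $(E-E)+\Sigma(V')$ has finitely many points in each ball. This set contains all differences of points of $E+\Sigma(V)$, which proves the lemma.
\end{proof}

\section{Proof of the Meyer property}\label{sec-proof}

Let $\Pk$ be the finite set of tiles whose support contains the origin. Each member of $\Pk$ has its parent and at least one child in $\Pk$, so the parent map permutes $\Pk$. Passing to a power, we assume from now on that {\em each member of $\Pk$ is its own child, and each tile has children of all colors}.

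Our digits are the translation vectors between equally colored grandchildren of a tile:
\[
W=\bigcup_{i,j}\bigl(\Dk^{(2)}_{ij}-\Dk^{(2)}_{ij}\bigr).
\]
This set is finite, and $0\in W=-W$. For each $v\in W$ there are a color $i$ and a relatively dense set $Y$ with
\begin{equation}\label{eq-Y}
Y\subset\Lam_i\quad\text{and}\quad Y+v\subset\Lam_i.
\end{equation}
Indeed, if $v=a'-a$ with $a,a'\in\Dk^{(2)}_{ij}$, we can take $Y=Q^2\Lam_j+a$.

\begin{lemma}\label{lem-digits}
There is a finite set $E$ with $\Lam\subset E+\Sigma(W)$.
\end{lemma}

\begin{proof}
Some ball about the origin meets only tiles of $\Pk$. The $n$-th ancestor of a tile $T$ covers $Q^{-n}\supp T$, which lies in this ball for large $n$. So every tile descends from a member of $\Pk$.

Fix $P\in\Pk$. For each color $i$ choose a child $(t_i,i)$ of $P$, taking $P$ itself for the color of $P$. It suffices to show that $x-t_i\in\Sigma(W)$ for every descendant $(x,i)$ of $P$. For $P$ itself the difference is $0$. If $(x,i)$ is a child of $(y,j)$, say $x=Qy+a$ with $a\in\Dk_{ij}$, then
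\[
x-t_i=Q(y-t_j)+(Qt_j+a-t_i).
\]
Both $(Qt_j+a,i)$ and $(t_i,i)$ are grandchildren of $P$, the latter because $P$ is its own child. So the last term lies in $W$, and the claim follows by induction on the generation.
\end{proof}

\begin{lemma}\label{lem-square}
If $\alpha$ is resonant and $v\in W$, then $\sum_n\|\ip{Q^nv}{\alpha}\|^2<\infty$.
\end{lemma}

\begin{proof}
Let $g$ be a local function with $M=\inf_\phi\|g_\phi\|_\infty>0$. Take $R$ as in \eqref{eq-local}, so large that $B_R$ contains $A_1,\dots,A_m$. Take $i$ and $Y$ as in \eqref{eq-Y}, and a ball $b+B_{3r}\subset A_i$ with $r>0$. Choose $n_0$ with $B_{2R}\subset Q^nB_r$ for all $n\ge n_0$. We claim that
\begin{equation}\label{eq-agree}
g(t+Q^nv)=g(t)\qquad\text{for }n\ge n_0,\ t\in Q^n(Y+b+B_{2r}).
\end{equation}
Let $t\in Q^n(y+b+B_{2r})$ with $y\in Y$. A tile $(x,j)$ with $|x-t|\le R$ has its support in $t+B_{2R}\subset Q^n(y+A_i)$. By \eqref{eq-desc} it is a descendant of $(y,i)$ of generation $n$. So $(x+Q^nv,j)$ is also a tile, being a descendant of $(y+v,i)$. The same reasoning applies with $t+Q^nv$, $y+v$, $-v$ in place of $t$, $y$, $v$. Now \eqref{eq-local} gives \eqref{eq-agree}.

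Choose $\rho$ such that every ball of radius $\rho$ contains a ball $y+b+B_r$ with $y\in Y$. Put $c=(r/\rho)^d$, and choose $k\ge1$ with $B_{r+|v|+\rho}\subset Q^kB_r$. Set
\[
M_n=\inf\bigl\{\|g_\phi\|_\infty:\ \supp\phi\subset Q^nB_r\bigr\},\qquad\kappa_n=|\cos\pi\ip{Q^nv}{\alpha}|,
\]
so that $M\le M_n\le\|g\|_\infty$. We will show that
\begin{equation}\label{eq-loss}
M_{n+k}\le(1-c+c\kappa_n)\,M_n\qquad\text{for }n\ge n_0.
\end{equation}

Let $h=g_\phi$ with $\supp\phi\subset Q^nB_r$. By \eqref{eq-agree}, $h(t+Q^nv)=h(t)$ on the set $\Omega=Q^n(Y+b+B_r)$. We average twice more. First take $\sigma=\frac12(\delta_0+\delta_{Q^nv})$. The function
\[
h_\sigma(t)=\tfrac12\bigl(h(t)+e^{-2\pi i\ip{Q^nv}{\alpha}}h(t+Q^nv)\bigr)
\]
has modulus at most $\kappa_n\|h\|_\infty$ on $\Omega$, and at most $\|h\|_\infty$ everywhere. Next take $\lambda$ to be normalized Lebesgue measure on $Q^nB_\rho$. The set $\Omega$ fills at least the proportion $c$ of every translate of $Q^nB_\rho$, so
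\[
\|g_{\phi*\sigma*\lambda}\|_\infty=\|(h_\sigma)_\lambda\|_\infty\le(1-c+c\kappa_n)\|g_\phi\|_\infty.
\]
The measure $\phi*\sigma*\lambda$ is supported in $Q^nB_{r+|v|+\rho}\subset Q^{n+k}B_r$. Taking the infimum over $\phi$ proves \eqref{eq-loss}.

From \eqref{eq-loss} we get $cM(1-\kappa_n)\le M_n-M_{n+k}$. The right-hand side telescopes, so
\[
cM\sum_{n\ge n_0}(1-\kappa_n)\le k\|g\|_\infty.
\]
The lemma follows, since $1-|\cos\pi x|=2\sin^2(\pi\|x\|/2)\ge2\|x\|^2$.
\end{proof}

\begin{prop}\label{prop-meyer}
If $\Lam$ has FLC and the resonant vectors span $\R^d$, then $\Lam$ is a Meyer set.
\end{prop}

\begin{proof}
We recall why $\Lam-\Lam$ lies in a finitely generated group \cite{Lag99}. Let $\Lam+B_R=\R^d$. Following the segment between two points of $\Lam$, we can join them by a chain in $\Lam$ with steps of length at most $3R$. By FLC there are only finitely many possible steps.

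Let $v\in W$. For $y\in Y$ as in \eqref{eq-Y}, corresponding descendants of $(y,i)$ and $(y+v,i)$ of generation $n$ differ by $Q^nv$. So the vectors $Q^nv$ all lie in $\Lam-\Lam$, and hence are linearly dependent over $\Z$.

Choose a basis $\alpha_1,\dots,\alpha_d$ of resonant vectors. By Lemmas~\ref{lem-square} and~\ref{lem-rec}, condition \eqref{eq-sum} holds for $W$, and therefore for $W+W$. Lemma~\ref{lem-digits} gives
\[
\Lam-\Lam\subset(E-E)+\Sigma(W+W),
\]
and this set is uniformly discrete by Lemma~\ref{lem-discrete}.
\end{proof}

The next lemma is a form of the well-known relation between Bragg intensities and exponential sums; compare \cite{Hof}.

\begin{lemma}\label{lem-bragg}
Every Bragg peak of $\Lam$, or of one of the sets $\Lam_j$, is resonant.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set in question, $\gamma$ its autocorrelation and $\alpha$ the peak. Choose $f\in C_c(\R^d)$ with $\hat f(\alpha)=1$, and let $g=\delta_\Gamma*f$. For any $\phi$ we have $g_\phi=\delta_\Gamma*u$, where $u=f_\phi\in C_c(\R^d)$ and $\hat u(\alpha)=\hat f(\alpha)=1$. By \eqref{eq-diff} and \eqref{eq-auto},
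\[
\hat\gamma(\{\alpha\})\le\int|\hat u|^2\,d\hat\gamma=\lim_{n\to\infty}\frac1{\Vol(F_n)}\int_{\R^d}|\delta_{\Gamma\cap F_n}*u|^2\,dt.
\]
Let $\supp u\subset B_r$. The functions $\delta_{\Gamma\cap F_n}*u$ are uniformly bounded, and outside $\partial F_n+B_r$ they equal $\mathbf 1_{F_n}g_\phi$. So the limit is at most $\|g_\phi\|_\infty^2$, and $\inf_\phi\|g_\phi\|^2_\infty\ge\hat\gamma(\{\alpha\})>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Combine Lemma~\ref{lem-bragg} with Proposition~\ref{prop-meyer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Let $\gamma$ be the autocorrelation of $\Lam$, and suppose that all Bragg peaks are orthogonal to some $z\ne0$. Being pure point, $\hat\gamma$ is carried by $z^\perp$, so $\gamma$ is invariant under translation by every real multiple of $z$. But $\Lam$ is a Delone set, so \eqref{eq-auto} shows that $\gamma$ is a positive multiple of $\delta_0$ near the origin. This is a contradiction. Hence the Bragg peaks span $\R^d$, and Theorem~\ref{th-main} applies.
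\end{proof}

\section{Dynamical spectrum and infinite local complexity}\label{sec-more}

We keep the notation of Section~\ref{sec-proof}. There FLC served only to verify the first hypothesis of Lemma~\ref{lem-rec}. Pisot's determinant argument \cite[Ch.\,I]{Salem} shows that square summability makes this hypothesis unnecessary. It relies on Kronecker's criterion, proved in the same chapter: a power series $\sum a_nz^n$ is rational if $\det(a_{p+q})_{0\le p,q\le N}=0$ for all large $N$.

\begin{lemma}[Pisot]\label{lem-pisot}
If $\sum_n\|\ip{Q^nv}{\alpha}\|^2<\infty$, then $\sum_n\|\ip{Q^nv}{\alpha}\|<\infty$.
\end{lemma}

\begin{proof}
Write $\ip{Q^nv}{\alpha}=a_n+\e_n$ with $a_n\in\Z$ and $\sum\e_n^2<\infty$. Let $\sum_{j=0}^dc_jz^j$, with $c_d=1$, be the characteristic polynomial of $Q$. By the Cayley--Hamilton theorem,
\[
b_n:=\sum_jc_ja_{n+j}=-\sum_jc_j\e_{n+j},
\]
so the tails $\tau_p=(\sum_{n\ge p}b_n^2)^{1/2}$ are finite and tend to zero.

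In the matrix $(a_{p+q})_{0\le p,q\le N}$, with $N\ge d$, replace each row $p\ge d$ by $(b_{p-d+q})_q$. This adds to the row a combination of earlier rows, so the determinant $\Delta_N$ is unchanged. The first $d$ rows have length at most $C^N$ for a constant $C$. Hadamard's inequality gives
\[
|\Delta_N|\le C^{dN}\tau_0\tau_1\cdots\tau_{N-d}\longrightarrow0.
\]
Thus the integers $\Delta_N$ vanish for large $N$, and $\sum a_nz^n$ is rational. So is $\sum\ip{Q^nv}{\alpha}z^n$, and hence so is $\sum\e_nz^n$. Therefore $(\e_n)$ eventually satisfies a linear recurrence, and it decays exponentially as in the proof of Lemma~\ref{lem-rec}.
\end{proof}

We turn to the dynamical spectrum. Let $X$ be the closure of $\{\Lb-t:t\in\R^d\}$, where a multiset $\Gb=(\Gamma_i)_{i\le m}$ is identified with $(\delta_{\Gamma_i})_{i\le m}$ and the topology is the vague one. This space is compact and metrizable, and under FLC it is the usual hull \cite{BL}. Let $\mu$ be a translation invariant Borel probability measure on $X$. We call $\alpha$ an {\em eigenvalue} if some nonzero $\Psi\in L^2(X,\mu)$ satisfies $\Psi(\,\cdot-s)=e^{2\pi i\ip{s}{\alpha}}\Psi$ for all $s\in\R^d$. The dynamical spectrum is {\em pure point} if such functions span a dense subspace.

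\begin{lemma}\label{lem-eigen}
Every eigenvalue is resonant. If the dynamical spectrum is pure point, the eigenvalues span $\R^d$.
\end{lemma}

\begin{proof}
Let $\Psi$ be an eigenfunction for $\alpha$. By the Stone--Weierstrass theorem, polynomials in the functions $\Gb\mapsto\sum_{x\in\Gamma_i}f(x)$, with $f\in C_c(\R^d)$, are dense in $C(X)$. So one such polynomial $G$ has $\int G\overline\Psi\,d\mu\ne0$. The function $g(t)=G(\Lb-t)$ is local. Put
\[
G_\phi(\Gb)=\int G(\Gb-s)\,e^{-2\pi i\ip{s}{\alpha}}\,d\phi(s).
\]
This function is continuous and $G_\phi(\Lb-t)=g_\phi(t)$, so $\sup_X|G_\phi|=\|g_\phi\|_\infty$. By the invariance of $\mu$,
\[
\Bigl|\int G\overline\Psi\,d\mu\Bigr|=\Bigl|\int G_\phi\overline\Psi\,d\mu\Bigr|\le\|g_\phi\|_\infty\int|\Psi|\,d\mu
\]
for every $\phi$. Thus $\alpha$ is resonant.

For the second claim we argue as in \cite[Lem.\,4.10]{LS08}. If the eigenvalues do not span, they are orthogonal to some $z\ne0$ shorter than the minimal distance in $\Lam$. Translation by $z$ then fixes every eigenfunction, hence all of $L^2(X,\mu)$, hence almost every point of $X$. But no point of $X$ has so short a period.
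\end{proof}

The converse direction in our last theorem is due to Strungaru \cite{Str}, who proved that the Bragg peaks of a Meyer set are relatively dense, for any autocorrelation along a van Hove sequence.

\begin{theorem}\label{th-equiv}
For a representable primitive substitution Delone multiset $\Lb$, not assumed to have FLC, the following are equivalent:
\begin{itemize}
\item[(i)] each of $\Lam,\Lam_1,\dots,\Lam_m$ has a relatively dense set of Bragg peaks;
\item[(ii)] the Bragg peaks of these sets together span $\R^d$;
\item[(iii)] the resonant vectors span $\R^d$;
\item[(iv)] $\Lam$ is a Meyer set.
\end{itemize}
These conditions hold if the eigenvalues of $(X,\mu)$ span $\R^d$ for some invariant $\mu$, and in particular if the dynamical spectrum is pure point.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and Lemma~\ref{lem-bragg} shows that (ii) implies (iii). To get (iv) from (iii), repeat the last paragraph of the proof of Proposition~\ref{prop-meyer} with Lemma~\ref{lem-pisot} in place of Lemma~\ref{lem-rec}. If (iv) holds, the Delone sets $\Lam_j\subset\Lam$ are Meyer sets too, and Strungaru's theorem gives (i). The final assertion follows from Lemma~\ref{lem-eigen}.
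\end{proof}

The multisets in \cite[Cor.\,4.9, Th.\,4.11]{LS08} are assumed to have only legal clusters, which makes them representable by \cite{LMS}. So Theorem~\ref{th-equiv} contains those two results as well.

\end{document}
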